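# Transcendental stable commutator length from Thompson's group and multiplication by 3

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Zhuang's theorem that stable commutator length can be transcendental in a finitely presented group. Adding two generators to the lift of Thompson's group $T$ produces an element of stable commutator length $\frac12\log_2 3$. The proof counts commutators directly and uses neither quasimorphisms nor homology. The same count recovers Zhuang's formula for all of his original groups.

## 1. Introduction

Write $[f,h]=fhf^{-1}h^{-1}$. For $a\in[G,G]$, let $\operatorname{cl}_G(a)$ be the least number of commutators whose product is $a$, and let $\operatorname{scl}_G(a)=\lim_n \operatorname{cl}_G(a^n)/n$. Gromov [Gr, 6.C₂] asked whether scl is always rational, or at least algebraic, in finitely presented groups. Zhuang [Z] proved that it can be transcendental. We prove this in the following form.

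**Theorem 1.** *There are a finitely presented group $G$ and an element $a\in[G,G]$ whose stable commutator length is the transcendental number $\frac12\log_2 3$.*

The proof quotes two classical results:

* Thompson's group $T$ is finitely presented [CFP, §5].
* If $x$ is algebraic and irrational, then $2^x$ is transcendental (Gelfond–Schneider; see [N, Ch. 10]).

The second serves only to show that the irrational number $\log_2 3$ is transcendental.

### Notation and the commutator count

Maps compose from right to left. Let $\mathcal H$ be the group of increasing homeomorphisms of $\mathbb R$ that commute with $z(x)=x+1$. The rotation number of $g\in\mathcal H$ is $\operatorname{rot}(g)=\lim_n g^n(0)/n$.

Fix integers $p,q\ge2$ with $\gcd(p-1,q-1)=1$, and put
$$A=\mathbb Z[1/pq],\qquad P=\{p^iq^j: i,j\in\mathbb Z\}.$$
Call an increasing homeomorphism between intervals **PL** if it is piecewise of the form $x\mapsto\lambda x+c$ with $\lambda\in P$ and $c\in A$, and its breakpoints are locally finite and lie in $A$. Composites and inverses of PL maps are PL.

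Let $\tilde T_{p,q}$ be the group of PL elements of $\mathcal H$. Zhuang's groups are those with $p,q$ multiplicatively independent. For $p=q=2$ we get the lift $\tilde T$ of Thompson's group $T=\tilde T/\langle z\rangle$.

**Theorem 2.**

*(a) If $g$ is a product of $k$ commutators in $\mathcal H$, then $k\ge\frac12|g(0)|$.*

*(b) Every $g\in\tilde T_{p,q}$ is a product of at most $\frac12|g(0)|+3$ commutators in $\tilde T_{p,q}$.*

Theorem 1 needs (b) only for $\tilde T$. The general case has the same proof and gives Zhuang's results on $\tilde T_{p,q}$ (Section 4).

### Previous proofs

Zhuang showed that $\operatorname{scl}=\frac12|\operatorname{rot}|$ on $\tilde T_{p,q}$ and used Liousse's elements of transcendental rotation number [L]. His proof, also presented in [C, Ch. 5], relies on:

* Stein's theorem that the groups $T_{p,q}=\tilde T_{p,q}/\langle z\rangle$ are finitely presented [S];
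* homology computations of Stein and Brown;
* Calegari's theorem that scl vanishes in groups of piecewise linear homeomorphisms of an interval;
* Bavard duality [Ba], with an exact computation of the defect of $\operatorname{rot}$.

A second example is the lift of $\mathrm{SL}_2(\mathbb Z[1/2])$ ([C, Example 5.38]; see also [HL]). It needs Bavard duality and the deep fact that this arithmetic group has no unbounded quasimorphisms. Fournier-Facio and Lodha [FL1, FL2] obtained algebraic irrational values from the golden ratio Thompson group. They also computed the second bounded cohomology of many Stein–Thompson groups. Their scl computations use Bavard duality too.

### What is new

Each of these proofs passes to a group more complicated than $T$ and must import its finite presentability. The group $\tilde T$ itself does not suffice, because its rotation numbers are rational [GS].

The new observation is that *conjugation by a map of rotation number $\log_2 3$ carries $\tilde T$ into itself*. An endomorphism is recorded by finitely many relations, so our group is finitely presented by construction. I have not found this construction in the literature. It replaces the first item in the list above.

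The other three items are replaced by the direct proof of Theorem 2. Part (a) is the classical Milnor–Wood estimate [W], and (b) is a PL analogue of a theorem of Eisenbud, Hirsch and Neumann [EHN]. Older ideas used in its proof are credited where they occur and are proved in full.

## 2. Proof of Theorem 1 from Theorem 2

In this section $p=q=2$, so PL means dyadic piecewise linear.

**Multiplication by 3.** Let $L:(0,\infty)\to\mathbb R$ map each $[2^k,2^{k+1}]$ affinely onto $[k,k+1]$, with $L(2^k)=k$. Then $L$ is PL, $L(2x)=L(x)+1$, and $|L(x)-\log_2x|<1$. Hence
$$\alpha(x)=L\bigl(3L^{-1}(x)\bigr)$$
defines an element of $\mathcal H$, and
$$\alpha^n(0)=L(3^n)=n\log_2 3+O(1).\tag{1}$$
Circle maps of this kind appear in [Bo] and [L].

We claim that $\alpha\tilde T\alpha^{-1}\subseteq\tilde T$. If $u$ is PL, then so is $x\mapsto 3u(x/3)$: breakpoints are multiplied by $3$, and a piece $2^kx+c$ becomes $2^kx+3c$. Taking $u=L^{-1}gL$ with $g\in\tilde T$ shows that $\alpha g\alpha^{-1}$ is PL. It also lies in $\mathcal H$, which proves the claim.

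Let $t\in\tilde T$ be translation by $\alpha(0)=3/2$, and put $\beta=t^{-1}\alpha$. Then $\beta(0)=0$, and
$$\theta(g)=\beta g\beta^{-1}$$
is an endomorphism of $\tilde T$.

Explicitly, $\beta(x)=3x/2$ on $[0,\frac13]$ and $\beta(x)=(3x+1)/4$ on $[\frac13,1]$. So $\beta(x)>x$ on $(0,1)$, and $\beta|_{(0,1)}$ is topologically conjugate to the unit translation of $\mathbb R$. The map $x\mapsto 2x$ conjugates that translation to its square. Transporting this map to $(0,1)$ and extending periodically gives $\sigma\in\mathcal H$ with
$$\sigma\beta\sigma^{-1}=\beta^2.$$

**The group.** As an extension of $T$ by $\mathbb Z$, the group $\tilde T$ has a finite presentation $\langle X\mid R\rangle$. Write each $\theta(g)$, $g\in X$, as a word in $X^{\pm1}$, and define
$$\boxed{\,G=\bigl\langle X,\,b,\,s\ \bigm|\ R,\ \ bgb^{-1}=\theta(g)\ \ (g\in X),\ \ sbs^{-1}=b^2\bigr\rangle,\qquad a=tb.\,}$$
This presentation is finite. Its relations hold in $\mathcal H$ with $\beta,\sigma$ in place of $b,s$. So there is a homomorphism $\rho:G\to\mathcal H$ that is the identity on $X$ and has $\rho(b)=\beta$ and $\rho(a)=\alpha$. In particular, $\tilde T$ is a subgroup of $G$.

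**The count.** Since $b\tilde T\subseteq\tilde Tb$ and $sb^ns^{-1}=b^{2n}$, for every $n\ge1$ we have
$$a^n=t_n\,b^n=t_n\,[s,b^n]\qquad\text{for some }t_n\in\tilde T.$$
Applying $\rho$ and using $\beta(0)=0$ gives $t_n(0)=\alpha^n(0)$. Now apply Theorem 2(a) to $\rho(a^n)$ and Theorem 2(b) to $t_n$:
$$\tfrac12\alpha^n(0)\ \le\ \operatorname{cl}_G(a^n)\ \le\ \tfrac12\alpha^n(0)+4.$$
Thus $a\in[G,G]$, and (1) gives $\operatorname{scl}_G(a)=\frac12\log_2 3$. ∎

## 3. Proof of Theorem 2

Return to general $p,q$ and write $\Gamma=\tilde T_{p,q}$. The first lemma, a special case of a criterion of Bieri and Strebel [BS], lets us fill the gaps between prescribed pieces of a PL map.

**Lemma 3.** *Any two nondegenerate compact intervals with endpoints in $A$ are PL homeomorphic.*

*Proof.* After scaling by a power of $pq$, both intervals have integer endpoints. Stretching a unit subinterval by $p$ or $q$ adds $p-1$ or $q-1$ to the length. These numbers are coprime, so both intervals can be stretched to any sufficiently large integer length. ∎

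**Lemma 4.**

*(a) A commutator in $\mathcal H$ moves every point by less than $2$.*

*(b) If $g\in\Gamma$ moves $x\in A$ by less than $2$, then some commutator in $\Gamma$ agrees with $g$ near $x$.*

*Proof.* (a) The commutator $[f,h]$ sends $hf(y)$ to $fh(y)$. The difference of these numbers is unchanged when integers are added to $f$ and $h$. So we may assume $f(y),h(y)\in[y,y+1)$. Then $hf(y)$ and $fh(y)$ both lie in $[y,y+2)$.

(b) Put $x'=g(x)$, and choose $y\in A$ with $x,x'\in(y,y+2)$. Choose $v,w\in A$ so close to the midpoints of $[y,x]$ and $[y,x']$, respectively, that
$$v-y,\quad x-v,\quad w-y,\quad x'-w$$
all lie in $(0,1)$. By Lemma 3 there is $h\in\Gamma$ with $h(y)=v$ and $h(w)=x$.

Let $r$ be the translation taking $y$ to $w$. The map $ghrh^{-1}$ takes $v$ to $x'$. By Lemma 3 again, there is $f\in\Gamma$ that equals $r$ near $y$ and equals $ghrh^{-1}$ near $v$. Then $fh=ghf$ near $y$, so $[f,h]=g$ near $hf(y)=x$. ∎

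Let $B$ be the group of compactly supported PL homeomorphisms of $\mathbb R$. Zhuang deduced that $B$ is perfect from the homology computations in [S]. We instead work in a larger group with obvious generators, in the spirit of [BS]. Step 3 below is the standard displacement trick [DV, BIP].

**Lemma 5.** *Every element of $B$ is a product of two commutators in $B$.*

*Proof.* Let $E$ be the group of PL homeomorphisms $f$ of $\mathbb R$ that are the identity near $-\infty$ and a translation $x\mapsto x+\tau(f)$ near $+\infty$. Then $\tau:E\to A$ is a homomorphism with kernel $B$.

*Step 1: $B\subseteq[E,E]$.* For $u,\ell\in A$ with $\ell>0$, and $\lambda\in P$, let $e(u,\ell,\lambda)\in E$ have slope $\lambda$ on $[u,u+\ell]$ and slope $1$ elsewhere. These maps generate $E$: produce the required slopes one interval at a time, from right to left.

By Lemma 3, any translation by an element of $A$ agrees on $[u,\infty)$ with an element of $E$. So the conjugacy class of $e(u,\ell,\lambda)$ does not depend on $u$. Let $c_\lambda(\ell)$ be its image in $E/[E,E]$, written additively. We have
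$$e(0,\ell+\ell',\lambda)=e(0,\ell,\lambda)\,e(\ell,\ell',\lambda),\qquad e(0,\ell,\lambda\mu)=e(0,\mu\ell,\lambda)\,e(0,\ell,\mu).$$
By the first identity, $c_\lambda$ extends to a homomorphism on $A$. By the second, $c_\lambda(\mu\ell)+c_\mu(\ell)$ is symmetric in $\lambda$ and $\mu$. That is,
$$c_\lambda\bigl((\mu-1)\ell\bigr)=c_\mu\bigl((\lambda-1)\ell\bigr).$$
Choose integers $i,j$ with $i(p-1)+j(q-1)=1$, and put $\psi=ic_p+jc_q$. Then
$$c_\lambda(\ell)=i\,c_\lambda\bigl((p-1)\ell\bigr)+j\,c_\lambda\bigl((q-1)\ell\bigr)=\psi\bigl((\lambda-1)\ell\bigr)=\psi\bigl(\tau(e(u,\ell,\lambda))\bigr).$$
So the abelianization map of $E$ equals $\psi\circ\tau$, and it vanishes on $B$.

*Step 2: every commutator $[f,h]$ in $E$ is a commutator in $B$.* For all integers $k$,
$$[f,h]=[fh^k,h]=[f,hf^k].$$
The numbers $\tau(f)$ and $\tau(h)$ are rational, so the Euclidean algorithm lets us assume that one of them is $0$. Say $h\in B$; the other case is symmetric. Then $fhf^{-1}$ depends only on the restriction of $f$ to a compact interval supporting $h$. By Lemma 3, this restriction extends to an element of $B$, which we may use in place of $f$.

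*Step 3: two commutators suffice.* By Steps 1 and 2, any $g\in B$ can be written as $\gamma_1\cdots\gamma_m$, where $\gamma_i=[f_i,h_i]$ and all $f_i,h_i\in B$ are supported in one compact interval $J$. By Lemma 3 there is $r\in B$ such that $J,rJ,\dots,r^mJ$ are disjoint: let $r$ be a large translation on a sufficiently long interval. Write $f^{(i)}=r^ifr^{-i}$, and put
$$w=\prod_{i=0}^{m-1}(\gamma_{i+1}\cdots\gamma_m)^{(i)}.$$
Then $[r,w]$ acts as $g^{-1}$ on $J$, as $\gamma_i^{(i)}$ on $r^iJ$ for $1\le i\le m$, and trivially elsewhere. Therefore
$$g\,[r,w]=\prod_{i=1}^m\gamma_i^{(i)}=\Bigl[\,\prod_{i=1}^m f_i^{(i)},\ \prod_{i=1}^m h_i^{(i)}\Bigr],$$
and $g$ is a product of two commutators. ∎

**Proof of Theorem 2.** Part (a) follows from Lemma 4(a).

For (b), let $k=\lfloor |g(0)|/2\rfloor+1$. Since $|g(0)|<2k$, there are points $0=x_0,x_1,\dots,x_k=g(0)$ of $A$ with $|x_i-x_{i-1}|<2$. Lemma 4(b), applied to translations, gives commutators $\gamma_1,\dots,\gamma_{k-1}$ with $\gamma_i(x_{i-1})=x_i$. It also gives a commutator $\gamma_k$ that agrees with $g(\gamma_{k-1}\cdots\gamma_1)^{-1}$ near $x_{k-1}$. Then $(\gamma_k\cdots\gamma_1)^{-1}g$ is the identity near $0$, and hence near $\mathbb Z$.

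The elements of $\Gamma$ that are the identity near $\mathbb Z$ form a subgroup isomorphic to $B$. To see this, restrict them to $(0,1)$ and conjugate by a PL homeomorphism $(0,1)\to\mathbb R$. Such a homeomorphism is obtained by cutting both spaces into bi-infinite sequences of intervals and applying Lemma 3. Lemma 5 now gives
$$\operatorname{cl}_\Gamma(g)\le k+2\le\tfrac12|g(0)|+3.$$
This proves Theorem 2, and with it Theorem 1. ∎

## 4. Zhuang's original groups

A *homogeneous quasimorphism* is a real function $\phi$ on a group such that $\phi(fg)-\phi(f)-\phi(g)$ is bounded and $\phi(g^n)=n\phi(g)$ for all $n\in\mathbb Z$. The rotation number is the classical example.

**Corollary 6** (Zhuang). *Let $p,q\ge 2$ with $\gcd(p-1,q-1)=1$.*

1. *The group $\tilde T_{p,q}$ is perfect, and $\operatorname{scl}(g)=\frac12|\operatorname{rot}(g)|$ for every $g\in\tilde T_{p,q}$.*
2. *The rotation number is the only homogeneous quasimorphism on $\tilde T_{p,q}$ that sends $z$ to $1$.*
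3. *Some element of $\tilde T_{p,q}$ has stable commutator length $\frac12\log_p q$. This number is transcendental when $p$ and $q$ are multiplicatively independent.*

*Proof.* (1) Theorem 2(b) shows that the group is perfect. Apply Theorem 2 to $g^n$, divide by $n$, and let $n\to\infty$.

(2) Put $m_n=\lfloor g^n(0)\rfloor$. By Theorem 2(b), $z^{-m_n}g^n$ is a product of three commutators. A homogeneous quasimorphism $\phi$ is bounded on such products, directly from the definition. Hence $n\phi(g)=m_n\phi(z)+O(1)$, and $\phi(g)=\phi(z)\operatorname{rot}(g)$.

(3) By Lemma 3, choose a PL homeomorphism $L:[1,p]\to[0,1]$. Extend it to $(0,\infty)$ by $L(px)=L(x)+1$, so that $|L(x)-\log_p x|<1$. The map $g(x)=L(qL^{-1}(x))$ lies in $\tilde T_{p,q}$, and $g^n(0)=L(q^n)$. Thus $\operatorname{rot}(g)=\log_pq$, and (1) applies. By the Gelfond–Schneider theorem, $\log_p q$ is transcendental whenever it is irrational. ∎

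The groups $\tilde T_{p,q}$ are themselves finitely presented by Stein's theorem [S]. Like Zhuang, we do not reprove that theorem. None of the proofs above uses it.
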